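# A short proof of the Küchler–Sørensen theorem on discretely observed stochastic delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Küchler and Sørensen proved existence, eventual uniqueness and asymptotic normality of prediction-based estimators for affine stochastic delay equations. Their proof rests on exponential β-mixing, a central limit theorem for mixing sequences, and the general asymptotic theory of estimating functions. We give a short self-contained proof that uses none of these. It consists of a comparison with the Ornstein–Uhlenbeck spectrum, the diagonalization of a quadratic form, and the implicit function theorem. It needs one derivative instead of two. We also correct two slips in the published statement and show that the corrections lose no valid case.

## 1. The theorem

### Setting

We work in the setting of [1]. For each $\theta\in\Theta\subseteq\mathbb R^p$, the equation

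$$
dX(t)=\Big(\int_{[-r,0]}X(t+s)\,a(ds)\Big)dt+\sigma\,dW(t) \tag{1}
$$

has a stationary solution, unique in law. The finite signed measure $a$, the delay $r<\infty$ and $\sigma>0$ may all depend on $\theta$.

The solution is a centred Gaussian process [2]. (For completeness, Maxwell's classical argument proves this. If $X'$ is an independent copy of $X$, then $X\cos\omega+X'\sin\omega$ is again a stationary solution, so it has the law of $X$. The characteristic function of any finite linear combination of values of $X$ therefore satisfies $\varphi(t)\varphi(u)=\varphi(\sqrt{t^2+u^2})$, which forces $\varphi(t)=e^{-ct^2}$.)

Fix $\Delta>0$ and a depth $k\ge1$. We observe $X_j=X(j\Delta)$ for $1\le j\le n$, and regard $(X_j)$ as a stationary sequence indexed by $\mathbb Z$. Let $\gamma_\theta(j)$ be its autocovariance, and let $\mathcal K_n(\theta)$ be the covariance matrix of $(X_1,\dots,X_n)$. Lemma 1 below shows that this matrix is invertible. Put

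$$
\kappa(\theta)=(\gamma_\theta(1),\dots,\gamma_\theta(k))^T,\qquad
\phi(\theta)=\mathcal K_k(\theta)^{-1}\kappa(\theta),\qquad
v(\theta)=\gamma_\theta(0)-\kappa(\theta)^T\phi(\theta).
$$

Write $\xi_j=(X_j,\dots,X_{j+1-k})^T$ and $\varepsilon_j(\theta)=X_{j+1}-\phi(\theta)^T\xi_j$. For a nonrandom $p\times(k+1)$ weight matrix $A(\theta)$, the estimating function is

$$
G_n(\theta)=A(\theta)\sum_{j=k}^{n-1}H_j(\theta),\qquad
H_j(\theta)=\begin{pmatrix}\xi_j\,\varepsilon_j(\theta)\\ \varepsilon_j(\theta)^2-v(\theta)\end{pmatrix}.
$$

The true value $\theta_0$ is an interior point of $\Theta$. Probabilities refer to $\theta_0$, and an omitted parameter means $\theta_0$. Thus

$$
EH_j(\theta)=\begin{pmatrix}\kappa-\mathcal K_k\phi(\theta)\\
\gamma(0)-2\kappa^T\phi(\theta)+\phi(\theta)^T\mathcal K_k\phi(\theta)-v(\theta)\end{pmatrix}. \tag{2}
$$

This vector vanishes at $\theta_0$, where its Jacobian is

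$$
S^T=-\begin{pmatrix}\mathcal K_k\,D\phi\\ Dv\end{pmatrix}.
$$

As in [1], define

$$
\bar M=\sum_{j\in\mathbb Z}E\,H_0H_j^T,\qquad V=A\bar MA^T,\qquad U=SA^T .
$$

The Jacobian of $\theta\mapsto A(\theta)EH_j(\theta)$ at $\theta_0$ is then $J=AS^T=U^T$.

### Statement

The hypotheses of [1, Theorem 4.2] are as follows.

- **(a)** The autocovariances and $A$ are twice continuously differentiable in $\theta$.
- **(b)** The Jacobian of $(\phi,v)$ has rank $p$.
- **(c)** $A(\theta)EH_j(\theta)=0$ only for $\theta=\theta_0$. (In [1] this is written out using (2).)
- **(d)** $A(\theta_0)$ has rank $p$.

The conclusion there is (i)–(iii) below, with the limit covariance printed as $U^{-1}V(U^{-1})^T$. This needs two corrections.

1. The formula presupposes that $U$ is invertible. In [1] this is deduced from (b) and (d), but a product of rectangular matrices of full rank can be singular. Invertibility has to be read as a hypothesis: without it, even existence can fail (Example 1).
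2. The matrix $U$ in the formula should be $U^T$ (Example 2).

Neither correction affects the two estimators of main interest in [1], the pseudo-likelihood estimator and the optimal prediction-based estimator. For both, $U$ is automatically symmetric and invertible.

**Theorem.** *Let $\gamma_\theta(0),\dots,\gamma_\theta(k)$ and $A(\theta)$ be continuous on $\Theta$ and continuously differentiable near $\theta_0$. Assume (c), and that $U$ is invertible. Then the series $\bar M$ converges absolutely, and there are estimators $\hat\theta_n$ such that:*

*(i) $\hat\theta_n\to\theta_0$ in probability;*

*(ii) for every compact $C\subseteq\Theta$, with probability tending to one, $G_n(\hat\theta_n)=0$ and $G_n$ has no other zero in $C$;*

*(iii) $\sqrt n(\hat\theta_n-\theta_0)\Rightarrow\mathcal N_p\big(0,\,J^{-1}V(J^{-1})^T\big)$, where $J=U^T$.*

Section 3 shows that, under (a)–(d), invertibility of $U$ is necessary for the existence of any $\sqrt n$-consistent root. So the Theorem covers every case in which the published conclusion is true.

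### Previous proofs and what is new

The only proof of this theorem that I know is the one in [1]. It imports three substantial results, and we replace each by a direct argument.

| Imported in [1] | Replaced here by |
|---|---|
| Exponential β-mixing of the solution (Reiß [3]) | The bound $\sup_n\lVert\mathcal K_n\rVert<\infty$, read off from (1) |
| A law of large numbers and a central limit theorem for mixing sequences (Doukhan [4]) | The characteristic function of a sum of independent $\chi^2_1$ variables with bounded weights |
| The theory of estimating functions, via uniform laws of large numbers and a random fixed-point argument (Jacod and Sørensen [5]) | The implicit function theorem for one deterministic map |

Mixing could also be avoided by using the limit theorems for sampled moving averages of Cohen and Lindner [6] or Nielsen and Pedersen [7]. That route needs those theorems as well as the moving-average representation of $X$ and the decay of its kernel [2, 8]. The proof below uses no theory of delay equations and quotes no limit theorem for dependent variables.

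The individual devices are classical. Diagonalizing Gaussian quadratic forms goes back at least to Grenander and Szegő [9]; see the survey [10]. Treating an estimator as an implicit function of sample moments comes from the theory of best asymptotically normal estimates [11, 12]. The spectral density of $X$ is also known [2, 8], although we derive it directly. What is new is the reduction of the whole theorem to these elementary steps, together with the corrections and the necessity result.

## 2. Proof of the Theorem

### Step 1. The covariance matrices are bounded

**Lemma 1.** *For each $\theta$, the matrices $\mathcal K_n(\theta)$ are positive definite, and their operator norms are bounded in $n$.*

*Proof.* A stationary Gaussian process with continuous paths has a continuous covariance function. So $X$ has a finite spectral measure $\mu$. For $h>0$ put

$$
\chi(\lambda)=i\lambda-\int e^{i\lambda s}a(ds),\qquad \psi_h(\lambda)=\int_0^h e^{i\lambda u}\,du .
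$$

Equation (1) says that

$$
X(t+h)-X(t)-\int_0^h\!\!\int X(t+u+s)\,a(ds)\,du=\sigma\big(W(t+h)-W(t)\big).
$$

The left side is a linear filter of $X$ with transfer function $\psi_h\chi$, so its spectral measure is $|\psi_h\chi|^2\mu$. The right side has covariance function $\sigma^2(h-|t|)_+$, so its spectral density is $\sigma^2|\psi_h|^2/(2\pi)$. Since $\psi_h(\lambda)\neq0$ for $|\lambda|<2\pi/h$, and $h$ is arbitrary,

$$
|\chi(\lambda)|^2\,\mu(d\lambda)=\frac{\sigma^2}{2\pi}\,d\lambda .
$$

The function $\chi$ is Lipschitz. If $\chi(\lambda_0)=0$, the left side would give $[\lambda_0,\lambda_0+\delta]$ mass $O(\delta^2)$, whereas the right side gives it mass $\sigma^2\delta/(2\pi)$. So $\chi$ has no real zero. As $\chi(\lambda)-i\lambda$ is bounded, $\mu$ has a density $f$ with

$$
0<f(\lambda)=\frac{\sigma^2}{2\pi|\chi(\lambda)|^2}\le\frac{L}{\pi(1+\lambda^2)} \tag{3}
$$

for some constant $L$. The upper bound is the spectral density of the Ornstein–Uhlenbeck covariance $Le^{-|t|}$. Hence, for $0\ne u\in\mathbb R^n$,

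$$
0<\int\Big|\sum_j u_je^{ij\Delta\lambda}\Big|^2f(\lambda)\,d\lambda
=u^T\mathcal K_nu\le L\sum_{j,l}u_ju_le^{-\Delta|j-l|}\le L|u|^2\sum_{m\in\mathbb Z}e^{-\Delta|m|}. \qquad\blacksquare
$$

### Step 2. Sample second moments are asymptotically normal

Put $N=n-k$ and

$$
Y_j=\begin{pmatrix}X_{j+1}\\ \xi_j\end{pmatrix},\qquad
\Gamma_n=\frac1N\sum_{j=k}^{n-1}Y_jY_j^T,\qquad \Gamma=E\,Y_0Y_0^T .
$$

**Lemma 2.** *Let $Q$ be a symmetric matrix, let $q_j=Y_j^TQY_j$, and let $T_n=\sum_{j=k}^{n-1}(q_j-Eq_j)$. Then $s^2=\sum_{j\in\mathbb Z}\operatorname{Cov}(q_0,q_j)$ converges absolutely, and $T_n/\sqrt N\Rightarrow\mathcal N(0,s^2)$.*

*Proof.* The first column of $\mathcal K_n$ has length at most $\|\mathcal K_n\|$, so $\sum_j\gamma(j)^2<\infty$ by Lemma 1. The Gaussian fourth-moment formula gives

$$
\operatorname{Cov}(q_0,q_j)=2\operatorname{tr}(QR_jQR_j^T),\qquad R_j=E\,Y_0Y_j^T .
$$

The entries of $R_j$ are of the form $\gamma(j+m)$ with $|m|\le k$. So the series converges absolutely, and therefore $\operatorname{Var}(T_n)/N\to s^2$.

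Write $(X_1,\dots,X_n)^T=\mathcal K_n^{1/2}Z$ with $Z$ standard normal in $\mathbb R^n$. Each observation occurs in at most $k+1$ of the vectors $Y_j$, so

$$
\Big|\sum_{j=k}^{n-1}q_j\Big|\le(k+1)\,\|Q\|\,\|\mathcal K_n\|\,|Z|^2 .
$$

Thus $\sum q_j$ is a quadratic form in $Z$ whose eigenvalues $\lambda_{n,l}$ are bounded uniformly in $n$ and $l$. After a rotation of $Z$,

$$
T_n=\sum_{l=1}^n\lambda_{n,l}(Z_l^2-1),\qquad \operatorname{Var}(T_n)=2\sum_{l=1}^n\lambda_{n,l}^2 .
$$

Since $Ee^{iu(Z_1^2-1)}=\exp(-u^2+O(|u|^3))$ as $u\to0$, for each fixed $t$ we get

$$
Ee^{itT_n/\sqrt N}=\exp\Big(-\frac{t^2\operatorname{Var}(T_n)}{2N}+O(n^{-1/2})\Big)\longrightarrow e^{-t^2s^2/2}.\qquad\blacksquare
$$

Every entry of $Y_jY_j^T-\Gamma$ is of the form $q_j-Eq_j$. So is every linear combination of the coordinates of $H_j(\theta_0)$. By Lemma 2 and the Cramér–Wold device, $\bar M$ converges absolutely (for the off-diagonal entries, use the same fourth-moment formula with two matrices $Q,Q'$), and

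$$
\sqrt N(\Gamma_n-\Gamma)=O_P(1),\qquad \frac{G_n(\theta_0)}{\sqrt N}\Rightarrow\mathcal N_p(0,V). \tag{4}
$$

### Step 3. The estimator is a fixed smooth function of $\Gamma_n$

Let $e(\theta)=(1,-\phi(\theta)^T)^T$, so that $\varepsilon_j(\theta)=Y_j^Te(\theta)$. For symmetric $(k+1)\times(k+1)$ matrices $B$, define

$$
F(\theta,B)=A(\theta)\begin{pmatrix}(0\;\;I_k)\,B\,e(\theta)\\ e(\theta)^TB\,e(\theta)-v(\theta)\end{pmatrix}.
$$

This map is deterministic and does not depend on $n$. It is continuous, affine in $B$, and $C^1$ near $(\theta_0,\Gamma)$. By construction,

$$
F(\theta,\Gamma_n)=G_n(\theta)/N,\qquad F(\theta,\Gamma)=A(\theta)EH_j(\theta).
$$

In particular, $F(\theta_0,\Gamma)=0$, and $D_\theta F(\theta_0,\Gamma)=J$ is invertible.

The implicit function theorem gives open neighbourhoods $O$ of $\theta_0$ and $O'$ of $\Gamma$, and a $C^1$ map $\tau:O'\to O$, such that $\tau(B)$ is the only zero of $F(\cdot,B)$ in $O$. Set

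$$
\hat\theta_n=\tau(\Gamma_n)
$$

when $\Gamma_n\in O'$, and give $\hat\theta_n$ any fixed value otherwise.

*Existence and consistency.* By (4), $\Gamma_n\to\Gamma$ in probability. So $\hat\theta_n\to\tau(\Gamma)=\theta_0$ in probability. With probability tending to one, $\hat\theta_n$ is the unique zero of $G_n$ in $O$.

*Uniqueness.* By (c), $|F(\cdot,\Gamma)|$ is bounded away from zero on the compact set $C\setminus O$. By uniform continuity, the same holds for $|F(\cdot,B)|$ whenever $B$ is close enough to $\Gamma$. So, with probability tending to one, $G_n$ has no zero in $C\setminus O$.

*Normality.* Since $\tau$ is $C^1$, (4) gives $\hat\theta_n-\theta_0=O_P(N^{-1/2})$. Expand the identity $F(\hat\theta_n,\Gamma_n)=0$ to first order at $(\theta_0,\Gamma)$. Because $F$ is affine in $B$, the linear term in $\Gamma_n-\Gamma$ is exactly $F(\theta_0,\Gamma_n)=G_n(\theta_0)/N$. Hence

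$$
0=J\sqrt N(\hat\theta_n-\theta_0)+\frac{G_n(\theta_0)}{\sqrt N}+o_P(1). \tag{5}
$$

Now (iii) follows from (4) and $N/n\to1$. This proves the Theorem. $\blacksquare$

## 3. The corrections lose nothing

This section is not used in the proof above. It compares the Theorem with the published statement.

The weights of the pseudo-likelihood and optimal estimators in [1] are $A=-SM^{-1}$, with $M=\operatorname{diag}(v\mathcal K_k,2v^2)$ and $M=\bar M$ respectively.

**Proposition.** *Assume the smoothness hypothesis of the Theorem.*

1. *$\bar M$ is positive definite.*
2. *Under (b), $U$ is symmetric and negative definite for the pseudo-likelihood weight and for the optimal weight.*
3. *Under (d), suppose that some sequence $\hat\theta_n$ satisfies $P(G_n(\hat\theta_n)=0)\to1$ and $\hat\theta_n-\theta_0=O_P(n^{-1/2})$. Then $U$ is invertible.*

*Proof.* 1. By (3), the sequence $(X_j)$ has the positive, bounded spectral density

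$$
f_\Delta(\omega)=\Delta^{-1}\sum_{m\in\mathbb Z}f\big((\omega+2\pi m)/\Delta\big),\qquad |\omega|\le\pi .
$$

For a real vector $w=(b_1,\dots,b_k,c)^T$, put

$$
\Phi(z)=1-\sum_{l=1}^k\phi_lz^l,\qquad \Psi(z)=c\,\Phi(z)+\sum_{l=1}^kb_lz^l .
$$

We first recall the standard proof that $\Phi$ has no zero with $|z|\le1$. Work in $L^2(f_\Delta)$ with $z=e^{-i\omega}$. The relation $E\xi_j\varepsilon_j=0$ says that $\Phi$ is orthogonal to $z,\dots,z^k$. If $\Phi=(1-\beta z)\Phi_1$ for a polynomial $\Phi_1$ and some $\beta\ne0$, then $\Phi_1=\Phi+\beta z\Phi_1$ is an orthogonal sum. So $(1-|\beta|^2)\|\Phi_1\|^2=\|\Phi\|^2>0$, and $|\beta|<1$.

Up to an additive constant, $w^TH_j$ is the product of $\varepsilon_j$ and $b^T\xi_j+c\varepsilon_j$. These are filters of $(X_{j+1})$ with transfer functions $\Phi$ and $\Psi$. The fourth-moment formula and Parseval's identity give

$$
w^T\bar Mw=2\pi\int_{-\pi}^{\pi}\Big(|\Psi\overline\Phi|^2+\operatorname{Re}\big[(\Psi\overline\Phi)^2\big]\Big)f_\Delta^2\,d\omega
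=4\pi\int_{-\pi}^{\pi}\big[\operatorname{Re}(\Psi\overline\Phi)\big]^2f_\Delta^2\,d\omega .
$$

If this vanishes, then $\Psi/\Phi$ has zero real part on the unit circle. It is analytic on the closed disc, so it is a purely imaginary constant. Its value at $0$ is the real number $c$. Hence $c=0$ and $\Psi=0$, that is, $w=0$.

2. Here $U=-SM^{-1}S^T$ with $M$ positive definite, and $S$ has rank $p$ by (b).

3. The expansion (5) holds for any such sequence, since it uses only (4), the rate of convergence and the differentiability of $F$. If $w^TJ=0$, then (5) gives $w^TG_n(\theta_0)/\sqrt N\to0$ in probability. By (4), $w^TVw=0$. But $V=A\bar MA^T$ is positive definite by part 1 and (d), so $w=0$. $\blacksquare$

By part 2, the Theorem gives the published statement verbatim for the two main estimators. By part 3, no valid case is lost for any other weight.

Two examples show that both corrections are needed for general weights. Both use the Ornstein–Uhlenbeck case $a=\alpha\delta_0$, with $\theta=(\alpha,\sigma)\in(-\infty,0)\times(0,\infty)$. Here

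$$
\phi(\theta)=(\rho,0,\dots,0)^T,\qquad \rho=e^{\alpha\Delta},\qquad v(\theta)=\sigma^2\int_0^\Delta e^{2\alpha s}\,ds .
$$

The map $\theta\mapsto(\rho,v)$ is a diffeomorphism onto $(0,1)\times(0,\infty)$, so (b) holds. Write $\rho_0$ for the true value of $\rho$.

**Example 1: (a)–(d) do not ensure that a root exists.** Take $k=2$ and

$$
A(\theta)=\begin{pmatrix}-\rho&1&0\\0&0&1\end{pmatrix}.
$$

Conditions (a) and (d) are clear. The first coordinate of $G_n(\theta)/N$ is

$$
\frac1N\sum_j(X_{j-1}-\rho X_j)(X_{j+1}-\rho X_j)=c_{2,n}(\rho-\rho_0)^2+c_{1,n}(\rho-\rho_0)+c_{0,n},
$$

and its expectation is $\gamma(0)(\rho-\rho_0)^2$. When $\rho=\rho_0$, the second coordinate has expectation $v(\theta_0)-v(\theta)$. So (c) holds.

By (4), $c_{2,n}\to\gamma(0)$ in probability, $c_{1,n}=O_P(N^{-1/2})$, and $\sqrt N\,c_{0,n}\Rightarrow\mathcal N(0,V_{11})$. Part 1 of the Proposition gives $V_{11}>0$. The scaled discriminant $\sqrt N(c_{1,n}^2-4c_{2,n}c_{0,n})$ therefore has a nondegenerate centred normal limit. With probability tending to $1/2$ it is negative, and then $G_n$ has no zero at all. This is an instance of identification without first-order identification, in the sense of Sargan [13].

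**Example 2: the transpose matters.** Take $k=1$ and $A=\operatorname{diag}(1,c)$ with a constant $c\ne0$. Then (a)–(d) hold. The $H_j(\theta_0)$ are martingale differences, and

$$
\bar M=\operatorname{diag}\big(\gamma(0)v,\;2v^2\big),\qquad
S=-\begin{pmatrix}\gamma(0)\,\partial_\alpha\rho&\partial_\alpha v\\0&\partial_\sigma v\end{pmatrix}.
$$

All three derivatives are positive. So $U=SA$ is invertible and $(S^{-1})_{12}\neq0$. The $(1,1)$ entry of the printed covariance $U^{-1}V(U^{-1})^T$ is

$$
(S^{-1})_{11}^2\,\gamma(0)v+2c^2\,(S^{-1})_{12}^2\,v^2 .
$$

This depends on $c$, although the zeros of $G_n$ do not. The covariance in (iii) equals $(S^T)^{-1}\bar MS^{-1}$ for every $c$.
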